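\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Keller-Osserman condition for quasilinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the absorption system and the mixed system
\[
(A)\left\{\begin{array}{l}\A_pu\ge f(v),\\ \A_qv\ge g(u),\end{array}\right.
\qquad
(M)\left\{\begin{array}{r}\A_pu\ge f(v),\\ -\A_qv\ge g(u),\end{array}\right.
\]
where $\A_p,\A_q$ are modelled on $\Delta_p,\Delta_q$ and $f,g$ are nondecreasing. One integral condition on the pair $(f,g)$ yields universal estimates for $(A)$, without convexity, symmetry or comparison principle. Under a mild growth assumption the condition is also necessary and the estimates are optimal. For radial solutions we obtain an exact criterion for all $f,g$, and we show that nonradial solutions can violate it. For $(M)$, with $g$ of power growth, the exact condition is weaker. For power nonlinearities we answer negatively a question of Bidaut-V\'eron, Garc\'ia-Huidobro and Yarur on weakly coercive operators, and we find all the exponents for which $(A)$ has the Liouville property in that class.

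\bigskip
\noindent\textbf{Mathematics Subject Classification (2020)} 35B45, 35B53, 35J47, 35J92
\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain of $\R^N$ and $1<p,q<\infty$. This paper is about the systems
\[
(A)\left\{\begin{array}{l}\A_pu\ge f(v),\\ \A_qv\ge g(u),\end{array}\right.
\qquad
(M)\left\{\begin{array}{r}\A_pu\ge f(v),\\ -\A_qv\ge g(u),\end{array}\right.
\]
where $f,g:[0,\infty)\to[0,\infty)$ are continuous, nondecreasing, and positive on $(0,\infty)$. Here $\A_pu=\dv \mathrm A_p(x,u,\nabla u)$ for a Carath\'eodory function $\mathrm A_p$, and likewise for $\A_q$. As in \cite{BP}, $\A_p$ is called \emph{S-$p$-C} (strongly coercive) if
\[
\mathrm A_p(x,u,\eta)\cdot\eta\ge K_{1,p}|\eta|^p\ge K_{2,p}|\mathrm A_p(x,u,\eta)|^{p'},
\]
and \emph{W-$p$-C} (weakly coercive) if only
\[
\mathrm A_p(x,u,\eta)\cdot\eta\ge K_p|\mathrm A_p(x,u,\eta)|^{p'},
\]
with positive constants. A \emph{solution} is a pair of nonnegative continuous functions $u\in W^{1,p}_{loc}$, $v\in W^{1,q}_{loc}$ satisfying the inequalities weakly. It is \emph{entire} if $\Omega=\R^N$.

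\medskip
In the scalar case the picture goes back to Keller \cite{Ke} and Osserman \cite{Os}. Solutions of $\Delta_pu\ge f(u)$ obey universal interior bounds exactly when
\begin{equation}\label{scalar}
\int^\infty (tf(t))^{-1/p}\,dt<\infty .
\end{equation}
For divergence form operators see \cite{Ko,Ju,SS}. For powers, the scalar Liouville theorem holds even for W-$p$-C operators \cite{FS}.

For systems, the closest work is that of Bidaut-V\'eron, Garc\'ia-Huidobro and Yarur \cite{BGY}. They take $p,q<N$, strongly coercive operators, and
\begin{equation}\label{powers}
f(v)=v^\delta,\qquad g(u)=u^\mu,\qquad \delta,\mu>0 .
\end{equation}
When $D=\delta\mu-(p-1)(q-1)>0$ they prove
\begin{equation}\label{old}
u(x)\le Cd(x,\partial\Omega)^{-\gamma},\qquad v(x)\le Cd(x,\partial\Omega)^{-\xi},
\end{equation}
where
\[
\gamma=\frac{p(q-1)+q\delta}{D},\qquad \xi=\frac{q(p-1)+p\mu}{D}.
\]
They ask whether the resulting Liouville theorem survives for weakly coercive operators \cite[Remark 3.3]{BGY}.

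For general nonlinearities, sufficient conditions for the existence or nonexistence of radial solutions have been given, for instance in \cite{ZSX,Co}. Devine \cite{De} reduces the nonradial problem to the radial one, for Laplacians and convex $f,g$, by Jensen's inequality. Kon'kov and Shishkov give blow-up conditions for systems of higher order inequalities \cite{KS2} and for quasilinear systems with two source terms \cite{KS1}. We know of no earlier counterpart of (\ref{scalar}) for the quasilinear system $(A)$.

\medskip
To state one, define increasing homeomorphisms $U=U(s)$ and $V=V(s)$ of $[0,\infty)$ by
\begin{equation}\label{UV}
U^{1/p'}g(U)^{1/q}=s=V^{1/q'}f(V)^{1/p},
\end{equation}
and put
\[
\tau(s)=\frac{U(s)^{1/p'}V(s)^{1/q'}}{s},\qquad \Theta(s)=\int_s^\infty\tau(\sigma)\frac{d\sigma}{\sigma}.
\]
Thus $\tau$ is the length at which both equations balance:
\begin{equation}\label{bal}
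\tau^pf(V)=U^{p-1},\qquad \tau^qg(U)=V^{q-1}.
\end{equation}
Our condition is $\Theta(1)<\infty$. Writing $U^{1/p'}V^{1/q'}$ as a double integral and using Fubini's theorem, one sees that it is equivalent to
\begin{equation}\tag{KO}
\int_1^\infty\!\!\int_1^\infty
\min\left\{\Big(\frac{a^{p-1}}{f(b)}\Big)^{1/p},\Big(\frac{b^{q-1}}{g(a)}\Big)^{1/q}\right\}\frac{da}{a}\frac{db}{b}<\infty .
\end{equation}
For $p=q$ and $f=g$ this is (\ref{scalar}).

\medskip
\textbf{Section \ref{tools}} collects the known local estimates that we need. In \textbf{Section \ref{est}} we prove the main result.

\begin{theorem}\label{thA}
Let $\A_p$ be S-$p$-C, let $\A_q$ be S-$q$-C, and assume {\rm(KO)}. Then any solution of $(A)$ satisfies, for all $x\in\Omega$ and $s>0$,
\begin{equation}\label{main}
d(x,\partial\Omega)\ge C\,\Theta(s)\quad\Longrightarrow\quad u(x)\le2U(s),\quad v(x)\le2V(s).
\end{equation}
The constant $C$ depends on $N,p,q$ and the coercivity constants, but not on $f,g$. In particular, the only entire solution is zero.
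\end{theorem}

For the mixed system no integrability is required.

\begin{theorem}\label{thM}
Let the operators be as above. Suppose that, for some $\epsilon>0$,
\begin{equation}\label{gpow}
\epsilon\lambda^\epsilon\le g(\lambda t)/g(t)\le\epsilon^{-1}\lambda^{1/\epsilon}\qquad(\lambda\ge1,\ t>0),
\end{equation}
and that $\tau(s)\to0$ as $s\to\infty$. There is $C$, depending now also on $\epsilon$, such that any solution of $(M)$ satisfies
\[
d(x,\partial\Omega)\ge C\sup_{\sigma\ge s}\tau(\sigma)\quad\Longrightarrow\quad u(x)\le U(s).
\]
If $-\A_qv=g(u)$, then also $v(x)\le CV(s)$ at these points. If $\tau$ does not tend to $0$, no universal interior bound holds, even for $\Delta_p,\Delta_q$.
\end{theorem}

For the powers (\ref{powers}) with $D>0$ one has $U=\tau^{-\gamma}$, $V=\tau^{-\xi}$ and $\Theta=c\tau$, so both theorems give back (\ref{old}). (For $(M)$, the proof of the bound on $v$ in \cite{BGY} also uses the equation.) The theorems reach the borderline $D=0$ as well. There, take $f(t)=t^\delta\log^i(e+t)$ and $g(t)=t^\mu\log^j(e+t)$ with $i,j\ge0$. Then (KO) reads
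\[
i\mu+j(p-1)>p\mu+q(p-1),
\]
whereas $\tau\to0$ as soon as $i+j>0$.

\medskip
\textbf{Section \ref{weak}} answers the question of \cite{BGY}. We say that a system has the \emph{weak Liouville property} if zero is its only entire solution for every W-$p$-C operator $\A_p$ and every W-$q$-C operator $\A_q$.

\begin{theorem}\label{thW}
Assume (\ref{powers}) and $1<p,q<N$.

\noindent{\rm(i)} System $(A)$ has the weak Liouville property if and only if
\[
\mu>p-1,\qquad\delta>q-1,\qquad N\le\max(\mu\gamma+p,\ \delta\xi+q).
\]
{\rm(ii)} Let $\delta>q-1$. System $(M)$ has the weak Liouville property if and only if
\[
\mu>p-1,\qquad N\le\mu\gamma+p .
\]
When the property fails, there is a locally Lipschitz counterexample with equality in both lines of the system. Its operators have the form $\dv(|b\cdot\nabla u|^{p-2}(b\cdot\nabla u)\,b)$, and similarly with $q$, for bounded vector fields $b=b(x)$.
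\end{theorem}

For example, if $p=q=2$, $\delta=\mu$ and $N\ge5$, the exact range for both systems is $1<\mu\le(N-2)/(N-4)$, although the scalar result holds for all $\mu>1$.

\medskip
In \textbf{Section \ref{sharp}} we examine the optimality of Theorem \ref{thA}. Call a function $h$ \emph{doubling} if $h(2t)\le Ch(t)$ for $t\ge1$. Call it \emph{reverse doubling} if $h(\lambda t)\ge c\lambda^\epsilon h(t)$ for $\lambda,t\ge1$, with $c,\epsilon>0$. We use the assumption
\begin{equation}\tag{H}
\begin{array}{l}
f\text{ is reverse doubling or }g\text{ is doubling, and}\\
g\text{ is reverse doubling or }f\text{ is doubling.}
\end{array}
\end{equation}
It holds if one of $f,g$ behaves like a positive power and the other is \emph{arbitrary}. It also holds if both are doubling, or if both are convex and unbounded.

Given $s_0>0$, let $s_{k+1}$ be the least number with $U(s_{k+1})\ge2U(s_k)$ and $V(s_{k+1})\ge2V(s_k)$. Set $\Sigma(s_0)=\sum_{k\ge0}\tau(s_k)$.

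\begin{theorem}\label{thS}
Let $\A_p=\Delta_p$ and $\A_q=\Delta_q$.

\noindent{\rm(i)} For all $f,g$, system $(A)$ has a nonzero entire radial solution if and only if $\Sigma(1)=\infty$. In that case it has a positive one with equalities.

\noindent{\rm(ii)} Assume {\rm(H)}. For every large $s$, the system $\Delta_pu=f(v)$, $\Delta_qv=g(u)$ has a radial solution in the ball of radius $c\,\Theta(s)\le\infty$ with $u(0)=U(s)/2$ and $v(0)=V(s)/2$. Here $c>0$ is independent of $s$. Hence {\rm(KO)} is necessary and sufficient for the universal estimates and for the Liouville property, and (\ref{main}) is optimal up to constants.

\noindent{\rm(iii)} Let $p=q=2$, $N\ge3$ and $f(t)=\log^\beta(1+t)$ with $0<\beta<2$. Then $(A)$ has a nonzero entire solution for every $g$.
\end{theorem}

The exponent $2$ in (iii) is sharp. Moreover, (i) and (iii) together show that no criterion independent of $N$ can be exact for all nondecreasing $f,g$; see Remark \ref{last}. Two cases remain undecided here: the exact nonradial criterion in a given dimension when (H) fails, and the range $\delta\le q-1$ in Theorem \ref{thW}(ii).

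\section{Main tools}\label{tools}

In this section $p<N$, and $\oint_B$ denotes the mean value over $B$.

\subsection{Integral estimates}

\begin{lemma}[{\cite[Corollary 2.2]{BGY}}]\label{int}
Let $\A_p$ be W-$p$-C. Let $w\ge0$ satisfy $\A_pw\ge h$ or $-\A_pw\ge h$, where $0\le h\in L^1_{loc}$. Let $B(x,2\rho)\subset\Omega$, and let $0\le\zeta\le1$ be a cutoff function equal to $1$ on $B(x,\rho)$ and to $0$ outside $B(x,3\rho/2)$, with $|\nabla\zeta|\le C/\rho$. If $\ell>p-1$ and $\varphi=\zeta^\lambda$ with $\lambda\ge\lambda(p,\ell)$, then
\begin{equation}\label{i1}
\rho^{-N}\int h\varphi\le C\rho^{-p}\Big(\rho^{-N}\int w^\ell\varphi\Big)^{(p-1)/\ell}.
\end{equation}
\end{lemma}

In particular,
\begin{equation}\label{i2}
\oint_{B(x,\rho)}h\le C\rho^{-p}\sup_{B(x,2\rho)}w^{p-1}.
\end{equation}

\subsection{Pointwise estimates}

The next facts are classical \cite{Se,Tr}. For small $\ell$ in (i), see also \cite[Lemma 2.5]{BGY}.

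\begin{lemma}\label{pt}
Let $\A_p$ be S-$p$-C and let $w\ge0$ be a continuous function in $W^{1,p}_{loc}(\Omega)$.

\noindent{\rm(i)} If $\A_pw\ge0$ in $B(x,\rho)$, then for all $k\ge0$ and $\ell>0$,
\[
\sup_{B(x,\rho/2)}(w-k)_+\le C_\ell\Big(\oint_{B(x,\rho)}(w-k)_+^\ell\Big)^{1/\ell}.
\]
{\rm(ii)} If $-\A_pw\ge0$ in $B(x,8\rho)$, then for some $\ell=\ell(N,p)>p-1$,
\[
\Big(\oint_{B(x,4\rho)}w^\ell\Big)^{1/\ell}\le C\inf_{B(x,\rho)}w .
\]
{\rm(iii)} If $-\A_pw=c(x)w^{p-1}$ in $B(x,3\rho)$ with $|c|\le L\rho^{-p}$, then
\[
\sup_{B(x,\rho)}w\le C_L\inf_{B(x,\rho)}w .
\]
\end{lemma}

\subsection{The functions $U$, $V$ and $\tau$}

Let $\theta=2^{\min(1/p',1/q')}>1$. By (\ref{UV}) and the monotonicity of $f,g$,
\begin{equation}\label{th1}
U(\theta s)\le2U(s),\qquad V(\theta s)\le2V(s).
\end{equation}
Since $s\tau(s)$ is increasing, we also have
\begin{equation}\label{th2}
\int_s^{\theta s}\tau(\sigma)\frac{d\sigma}{\sigma}\ge(1-\theta^{-1})\tau(s).
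\end{equation}

\section{Keller-Osserman estimates}\label{est}

We may suppose that $p,q<N$. Otherwise we view $u,v$ as functions on $\Omega\times\R^m$, and append the components $|\eta''|^{p-2}\eta''$, $\eta''\in\R^m$, to $\mathrm A_p$, and similarly for $\mathrm A_q$. Strong coercivity and the distance to the boundary are preserved.

\subsection{The system $(A)$}

We follow a chain of points along which the solution doubles. This idea is old for a single function, see Domar \cite{Do}, and it has been used for scalar absorption equations in \cite{Ju,SS}. For a system, the two components need not be large at the same point. We therefore follow whichever of them is large, and measure its size along the curve $s\mapsto(U(s),V(s))$.

\begin{lemma}\label{step}
There is $C_0$, independent of $f,g$, with the following property. Let $(u,v)$ solve $(A)$ in $B=B(x,C_0\tau(s))$, and suppose that $u(x)\ge2U(s)$ or $v(x)\ge2V(s)$. Then $u\ge4U(s)$ or $v\ge4V(s)$ at some point of $B$.
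\end{lemma}

\begin{proof}
Write $U,V,\tau$ for the values at $s$, and let $2\rho=C_0\tau$. By symmetry we may assume $u(x)\ge2U$. Suppose that $u<4U$ and $v<4V$ in $B$. Let $\vartheta$ be the proportion of $B(x,\rho)$ occupied by the set $\{u>U\}$.

Applying (\ref{i2}) to $v$ gives
\[
\vartheta\,g(U)\le\oint_{B(x,\rho)}g(u)\le C\rho^{-q}V^{q-1}.
\]
By (\ref{bal}) this means $\vartheta\le C(\tau/\rho)^q$. On the other hand, Lemma \ref{pt}(i) with $k=U$ and $\ell=1$ gives
\[
U\le u(x)-U\le C\cdot3U\vartheta .
\]
Hence $1\le C\,C_0^{-q}$, which is false for $C_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Take $C=2C_0/(1-\theta^{-1})$ and suppose that (\ref{main}) fails at $x_0$. By (\ref{th2}),
\[
r:=\sum_{k\ge0}C_0\tau(\theta^ks)\le\tfrac12C\,\Theta(s),
\]
so $\bar B(x_0,r)$ is a compact subset of $\Omega$. By Lemma \ref{step} and (\ref{th1}) we find successively points $x_k$ such that $|x_{k+1}-x_k|<C_0\tau(\theta^ks)$ and
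\[
u(x_k)\ge2U(\theta^ks)\quad\text{or}\quad v(x_k)\ge2V(\theta^ks).
\]
All of them lie in $\bar B(x_0,r)$, while $(u+v)(x_k)\to\infty$. This contradicts continuity.

If $\Omega=\R^N$, the conclusion of (\ref{main}) holds for every $s>0$, and we let $s\to0$.
\end{proof}

\subsection{The system $(M)$}

\begin{proof}[Proof of Theorem \ref{thM}]
The first step follows the scheme of \cite{BGY}. Let $B(x,8\rho)\subset\Omega$, and put $M=\sup_{B(x,\rho)}u$ and $m=\inf_{B(x,\rho)}v$. We claim that
\begin{equation}\label{two}
f(m)\le C\rho^{-p}M^{p-1},\qquad g(M)\le C\rho^{-q}m^{q-1}.
\end{equation}
The first inequality is (\ref{i2}) with radius $\rho/2$.

For the second we may assume $M>0$, since (\ref{gpow}) forces $g(0)=0$. For $k>0$, (\ref{gpow}) gives $u^\epsilon\le Ck^\epsilon(1+g(u)/g(k))$. Then by Lemma \ref{pt}(i),
\[
M^\epsilon\le Ck^\epsilon\Big(1+\frac1{g(k)}\oint_{B(x,2\rho)}g(u)\Big).
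\]
Choose $k=cM$ with $c$ small. Then $g(M)\le Cg(k)\le C\oint_{B(x,2\rho)}g(u)$. The last mean is at most $C\rho^{-q}m^{q-1}$, by (\ref{i1}) and Lemma \ref{pt}(ii) applied to $v$. This proves (\ref{two}).

Let $\sigma$ be the least number with $M\le U(\sigma)$ and $m\le V(\sigma)$. One of these is an equality. If $\sigma>0$, the corresponding inequality in (\ref{two}), together with (\ref{bal}), gives $\rho\le C_1\tau(\sigma)$. Now choose $\rho=2C_1\sup_{[s,\infty)}\tau$, which is allowed if $d(x,\partial\Omega)\ge8\rho$. This forces $\sigma<s$. Thus $u(x)\le U(s)$ and $m\le V(s)$.

If $-\A_qv=g(u)$, then $g(u)\le C\rho^{-q}v^{q-1}$ in $B(x,\rho)$ by (\ref{two}). Lemma \ref{pt}(iii) and (ii) give
\[
v(x)\le C\inf_{B(x,\rho/3)}v\le Cm\le CV(s).
\]
The last assertion of the theorem is proved in Section \ref{rad}.
\end{proof}

\section{Weakly coercive operators}\label{weak}

Here we prove Theorem \ref{thW}. When $D>0$ we shall use the relations
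\[
\delta\xi=(p-1)\gamma+p,\qquad \mu\gamma=(q-1)\xi+q .
\]

\subsection{Liouville results}

Let $\mu>p-1$ and $\delta>q-1$, and let $(u,v)$ be an entire solution of $(A)$ or $(M)$. As in \cite{BGY}, apply (\ref{i1}) to $u$ with $\ell=\mu$ and to $v$ with $\ell=\delta$, using the same $\varphi$. Combining the two inequalities gives
\[
\int_{B(0,\rho)}u^\mu\le C\rho^{N-\mu\gamma}.
\]
Suppose $N\le\mu\gamma+p$. Then the right side is at most $C\rho^p$ for $\rho\ge1$, and we conclude by an argument of Karp's type \cite{Ka}.

Put $X=\mathrm A_p(x,u,\nabla u)$, $\alpha=\mu-p+1>0$ and $e_\varepsilon=(u+\varepsilon)^{\alpha-1}X\cdot\nabla u\ge0$. Test $\dv X\ge0$ with $(u+\varepsilon)^\alpha\zeta^p$, where $\zeta$ is the cutoff of Lemma \ref{int} centred at $0$. Weak coercivity and H\"older's inequality give
\[
\int e_\varepsilon\zeta^p\le C\Big(\int_{|x|>\rho}e_\varepsilon\zeta^p\Big)^{1/p'}\Big(\rho^{-p}\int_{B(0,2\rho)}(u+\varepsilon)^\mu\Big)^{1/p}.
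\]
Let $e=\lim_{\varepsilon\to0}e_\varepsilon$; the limit is monotone. The inequality shows first that $e\in L^1(\R^N)$. It then shows that
\[
\int_{B(0,\rho)}e\le C\Big(\int_{|x|>\rho}e\Big)^{1/p'}\longrightarrow0\qquad(\rho\to\infty).
\]
Hence $X\cdot\nabla u=0$ a.e., and so $X=0$. The first inequality of the system gives $v=0$, and then the second gives $u=0$.

For $(A)$, the case $N\le\delta\xi+q$ is symmetric. This proves the ``if'' parts of Theorem \ref{thW}.

\subsection{From vector fields to operators}

Call a pair $(u,X)$ on $\R^N$ \emph{$p$-admissible} if $u\ge0$ is locally Lipschitz, $X$ is a locally bounded vector field, and $X\cdot\nabla u\ge c|X|^{p'}$ a.e.\ for some constant $c>0$. For fixed $u$, this property is stable under sums of fields and under multiplication by bounded nonnegative functions.

\begin{lemma}\label{real}
Let $(u,X)$ be $p$-admissible and $\pm\dv X\ge h$, where $0\le h\in L^1_{loc}$. Then $\pm\A_pu=h$ for a W-$p$-C operator of the form described in Theorem \ref{thW}.
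\end{lemma}

\begin{proof}
Put $F=\pm X$. For $\phi\in C_c^\infty$, testing with $\phi_-=\max(-\phi,0)$ gives
\[
-\int h\phi\le\int h\phi_-\le\int_{\{\phi<0\}}F\cdot\nabla\phi\le\int(F\cdot\nabla\phi)_+ .
\]
So the linear form $F\cdot\nabla\phi\mapsto-\int h\phi$ is well defined, and it is dominated by the sublinear functional $w\mapsto\int w_+$ on $L^1(\R^N)$. By the Hahn-Banach theorem it is represented by a function $\lambda$ with $0\le\lambda\le1$. This means $\dv(\lambda F)=h$. Replacing $X$ by $\lambda X$, we may assume $\pm\dv X=h$.

Set $b=X/(X\cdot\nabla u)^{1/p'}$ where $X\ne0$, and $b=0$ elsewhere. Then $b$ is bounded, so $\mathrm A_p(x,\eta)=|b\cdot\eta|^{p-2}(b\cdot\eta)b$ is W-$p$-C. Moreover $\mathrm A_p(x,\nabla u)=X$.
\end{proof}

It thus suffices to construct admissible pairs $(u,X)$ and $(v,Y)$ with
\[
\dv X\ge c\,v^\delta,\qquad \pm\dv Y\ge c\,u^\mu .
\]
In the rest of this section we write
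\[
x=(x',x_N),\qquad\rho=1+|x'|,\qquad R=\rho+|x_N|,\qquad y=x_N/\rho ,
\]
so that $R$ is comparable to $1+|x|$.

We recall the rule for changing variables. Let $\Phi$ be a locally bi-Lipschitz homeomorphism with Jacobian $J>0$, and let $\dv\tilde X\ge\tilde h$. Then $u=\tilde u\circ\Phi$ and $X=J(D\Phi)^{-1}\tilde X\circ\Phi$ satisfy
\begin{equation}\label{piola}
\dv X\ge J\,\tilde h\circ\Phi,\qquad X\cdot\nabla u=J\,(\tilde X\cdot\nabla\tilde u)\circ\Phi .
\end{equation}

\begin{lemma}\label{pert}
Let $\kappa\ne0$ and $m=(q-1)\kappa+q<N$. Suppose that $h\le\dv Z+CR^{-m}$, where $|Z|\le CR^{1-m}$. Then $v=(1+|x|)^{-\kappa}$ belongs to a $q$-admissible pair $(v,Y)$ with $\dv Y\ge h$ if $\kappa<0$, and $-\dv Y\ge h$ if $\kappa>0$.
\end{lemma}

\begin{proof}
The field $Y_0=(1+|x|)^{1-m}x/|x|$ satisfies $\dv Y_0\ge(N-m)(1+|x|)^{-m}$. It is a constant multiple of $|\nabla v|^{q-2}\nabla v$. Take $Y=-\operatorname{sgn}(\kappa)(\varepsilon^{-1}Y_0+Z)$ with $\varepsilon$ small.
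\end{proof}

\subsection{Counterexamples in high dimension}

In these examples $u$ decays like $R^{-\gamma}$, except in a thin layer through which its flux escapes to infinity.

\begin{lemma}\label{high}
Let $D>0$ and $n:=N-p>\mu\gamma$. Fix $a\in(\gamma/n,1/\mu)$ and $\nu\in(0,1)$. There is a $p$-admissible pair $(u,X)$ with
\[
0<u\le R^{-\gamma}(1+|y|^{-1})^a,\qquad \dv X\ge cR^{-\delta\xi}\big(1+\big||y|-1\big|^{-\nu}\big).
\]
\end{lemma}

\begin{proof}
Note that $n>\mu\gamma>1$, so $N\ge3$. Set
\[
S=|x_N|+\rho^{1-n},\qquad u=R^{a-\gamma}S^{-a},\qquad W=\Big(\rho\frac{x'}{|x'|},\,(1-n)x_N\Big).
\]
Since $|x_N|\le S\le R$, we have $R^{-\gamma}\le u\le R^{-\gamma}(1+|y|^{-1})^a$. Direct computation gives $|W|\le CR$ and
\[
\dv W\ge N-n=p,\qquad W\cdot\nabla S=(1-n)S,\qquad W\cdot\nabla y=-ny .
\]
Also $\vartheta:=W\cdot\nabla R/R$ lies in $[1-n,1]$. Therefore
\[
\frac{W\cdot\nabla u}{u}=(a-\gamma)\vartheta+a(n-1)\ge c_0:=\min\{an-\gamma,\ \gamma(n-1)\}>0 .
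\]

Let $w(t)=|t-1|^{-\nu}\one_{\{|t-1|<1/2\}}$ and $k(y)=1+\int_{|y|}^\infty w$. The function $k$ is bounded. Put
\[
X=k(y)\,u^{p-1}R^{-p}\,W .
\]
Then $|X|\le C(u/R)^{p-1}$ and $X\cdot\nabla u\ge c_0(u/R)^p$, so the pair is admissible. Finally,
\begin{align*}
\dv X&=u^{p-1}R^{-p}\Big[k\Big((p-1)\frac{W\cdot\nabla u}{u}-p\vartheta+\dv W\Big)+n|y|\,w(|y|)\Big]\\
&\ge R^{-\delta\xi}\big[(p-1)c_0+\tfrac12w(|y|)\big],
\end{align*}
which gives the claim.
\end{proof}

\noindent\emph{System $(A)$ with $D>0$ and $N>\max(\mu\gamma+p,\delta\xi+q)$.}
Choose $a$ as in the lemma, and $a'\in(\xi/(N-q),1/\delta)$. Take $(u,X)$ from the lemma with $\nu=a'\delta$.

Next apply the lemma with the roles of the two equations exchanged, using the exponent $a'$ and $\nu=a\mu$. Pull the resulting pair back by the shear $\Phi(x)=(x',x_N-\rho)$. This map is bi-Lipschitz with Jacobian $1$. It replaces $y$ by $y-1$, and $R$ by a comparable quantity. By (\ref{piola}) we obtain a $q$-admissible pair $(v,Y)$ with
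\[
v^\delta\le CR^{-\delta\xi}(1+|y-1|^{-a'\delta}),\qquad
\dv Y\ge cR^{-\mu\gamma}\big(1+\big||y-1|-1\big|^{-a\mu}\big).
\]
Since $\big||y|-1\big|\le|y-1|$ and $\big||y-1|-1\big|\le|y|$, we get $\dv X\ge cv^\delta$ and $\dv Y\ge cu^\mu$.

\medskip
\noindent\emph{System $(M)$ with $D>0$ and $N>\mu\gamma+p$.}
Take $(u,X)$ from the lemma and $v=(1+|x|)^{-\xi}$, so that $\dv X\ge cv^\delta$. Let $H$ be absolutely continuous and supported in $[-2,2]$, with $H'(y)=|y|^{-a\mu}$ for $|y|<1$ and $H'$ bounded elsewhere. For a large constant $C_2$ put $Z=C_2\,\rho^{1-\mu\gamma}H(y)e_N$. Then
\[
|Z|\le CR^{1-\mu\gamma},\qquad u^\mu\le\dv Z+CR^{-\mu\gamma}.
\]
Lemma \ref{pert}, with $\kappa=\xi$ and $m=\mu\gamma$, provides $Y$.

\subsection{Counterexamples for $\mu\le p-1$}

\begin{lemma}\label{low}
Let $\mu\le p-1$ and $L>0$. There are a $p$-admissible pair $(u,X)$ and a field $Z$ such that
\[
\dv X\ge R^L,\qquad u^\mu\le\dv Z+CR^{-L},\qquad |Z|\le CR^{-L}.
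\]
\end{lemma}

\begin{proof}
(i) \emph{Coordinates.} Fix $K\ge1$ with $K\min(\mu,1)\ge L$. Let $\phi=x_NR^K$ and $\Phi(x)=(x',\phi)$. The Jacobian $J=\partial\phi/\partial x_N$ lies between $R^K$ and $(K+1)R^K$, and $|\nabla_{x'}\phi|\le J$.

Divide $\R^N$ into the layers $\{|\phi-j|\le1/2\}$, $j\in\mathbb Z$. In the $j$-th layer we use the variables
\[
z=\phi-j,\qquad T=\rho+|j|^{1/(K+1)} .
\]
Since $|x_N|^{K+1}\le|\phi|\le R^{K+1}$, we have $R/2\le T\le3R$ there.

\smallskip
(ii) \emph{Definition of $u$ and $X$.} Choose $B\ge K$ with $(B-1)(p-1)\ge2K+1$. Put
\[
E(T)=\exp(T^B),\qquad \varepsilon(T)=\tfrac14T^{-K}E(T)^{1-p}.
\]
Then $E'\ge2K$, and $\varepsilon'$ is negative and bounded on $[1,\infty)$. In each layer define
\[
u=T^{-K}\big(\tfrac12-|z|\big)+E\,\big(2-|z|/\varepsilon\big)_+ .
\]
This vanishes for $|z|=1/2$, so $u$ is locally Lipschitz in $\R^N$.

Let $\chi(t)=\max(-1,\min(t,1))$ and $\Psi=T\chi(z/\varepsilon)$. Set $P=\Psi_z$ and $Q=2z-\Psi_T$. Explicitly,
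\[
P=\frac T\varepsilon\one_{\{|z|<\varepsilon\}},\qquad Q=Q_1+Q_2,\qquad
Q_1=2z-\chi(z/\varepsilon),\qquad Q_2=Pz\frac{\varepsilon'}{\varepsilon}.
\]
We have $P_T+Q_z=2$ and $P\ge0$, and $Q=0$ for $|z|=1/2$. Hence the field $\tilde X=(Px'/|x'|,Q)$ has divergence at least $2$ in the variables $(x',\phi)$, across all the layers. By (\ref{piola}), its pullback $X$ satisfies $\dv X\ge2J\ge R^L$.

\smallskip
(iii) \emph{Admissibility.} Write $X=X_1+X_2$, where $X_1=Q_1e_N$ and $X_2$ is the pullback of $(Px'/|x'|,Q_2)$.

We have $|Q_1|\le1$, and $Q_1$ and $u_z$ both have the sign of $-z$. Also $|u_z|\ge T^{-K}$. So
\[
X_1\cdot\nabla u=JQ_1u_z\ge c|Q_1|\ge c|X_1|^{p'}.
\]
The field $X_2$ vanishes for $|z|>\varepsilon$. For $|z|<\varepsilon$,
\[
|X_2|\le CJP\le CT^{2K+1}E^{p-1}\le C(E')^{p-1}.
\]
The quotient $z/\varepsilon$ is constant along $X_2$, and $|z|$ decreases along it. Therefore
\[
X_2\cdot\nabla u=JP\Big(u_T+z\frac{\varepsilon'}\varepsilon u_z\Big)\ge JP(E'-K)\ge\tfrac12JPE'\ge c|X_2|^{p'}.
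\]

(iv) \emph{The field $Z$.} Since $\mu\le p-1$ and $E\ge1$,
\[
\int_{-1/2}^{1/2}u^\mu\,dz\le C(T^{-K\mu}+\varepsilon E^{p-1})\le CT^{-L}.
\]
Each vertical line meets a layer in a segment $I$ of length at most $1$. On $I$ the variable $T$ is constant and $J$ is comparable to $T^K$. So the mean $\bar h$ of $u^\mu$ over $I$ is at most $CR^{-L}$. On $I$, set
\[
Z=e_N\int_{\min I}^{x_N}(u^\mu-\bar h).
\]
This vanishes at both ends of $I$. Hence $\dv Z=u^\mu-\bar h$ in $\R^N$, and $|Z|\le CR^{-L}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thW}]
If $\mu\le p-1$, apply Lemma \ref{low} with $L=N+\delta$. Then apply Lemma \ref{pert} with $h=u^\mu$, taking $\kappa=-1$ for $(A)$ and any $\kappa\in(0,\frac{N-q}{q-1})$ for $(M)$. In both cases $\dv X\ge R^L\ge cv^\delta$.

For $(A)$, the case $\delta\le q-1$ is symmetric. In the remaining cases $D>0$, and they were treated after Lemma \ref{high}. Lemma \ref{real} turns all these pairs into solutions with equalities.
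\end{proof}

\section{Sharpness of the results}\label{sharp}

\subsection{About radial solutions}\label{rad}

Radial solutions of $\Delta_pu=f(v)$, $\pm\Delta_qv=g(u)$ are given by
\begin{equation}\label{ie}
\begin{aligned}
u(r)&=u(0)+\int_0^r\Big(t^{1-N}\int_0^tz^{N-1}f(v(z))\,dz\Big)^{\frac1{p-1}}dt,\\
v(r)&=v(0)\pm\int_0^r\Big(t^{1-N}\int_0^tz^{N-1}g(u(z))\,dz\Big)^{\frac1{q-1}}dt .
\end{aligned}
\end{equation}
Fix $s_0>0$, and write $U_k,V_k,\tau_k$ for the values at $s_k$. At each step both $U_k$ and $V_k$ at least double, and one of them exactly doubles. By (\ref{bal}) it follows that
\begin{equation}\label{slow}
\tau(\sigma)\le2^\omega\tau_k\quad\text{for }s_k\le\sigma\le s_{k+1},\qquad\text{where }\omega=\max(1/p',1/q')<1 .
\end{equation}
In particular $U_k/\tau_k$ and $V_k/\tau_k$ grow at least geometrically.

\begin{lemma}\label{exist}
There is $c=c(p,q)>0$ such that (\ref{ie}), with the sign $+$, has a solution on $[0,c\,\Sigma(s_0))$ with $u(0)=U_0/2$ and $v(0)=V_0/2$.
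\end{lemma}

\begin{proof}
Let $r_k=c\sum_{j<k}\tau_j$, and let $(\bar u,\bar v)=(U_k,V_k)$ on $[r_k,r_{k+1})$. Suppose that $0\le v\le\bar v$. For $t<r_{k+1}$, (\ref{bal}) and the geometric growth give
\[
t^{1-N}\int_0^tz^{N-1}f(v)\,dz\le c\sum_{j\le k}\tau_jf(V_j)=c\sum_{j\le k}\Big(\frac{U_j}{\tau_j}\Big)^{p-1}\le Cc\Big(\frac{U_k}{\tau_k}\Big)^{p-1}.
\]
So for $r<r_{k+1}$ the first right side of (\ref{ie}) is at most
\[
\tfrac12U_0+Cc^{p'}\sum_{j\le k}U_j\le U_k,
\]
provided $c$ is small. The same argument applies to the second. Thus the iterates of (\ref{ie}), starting from the constants $(U_0/2,V_0/2)$, increase and stay below $(\bar u,\bar v)$. Their limit is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thS}(i)]
If $\Sigma(1)=\infty$, apply Lemma \ref{exist} with $s_0=1$.

Conversely, let $(u,v)$ be a nonzero entire radial solution of $(A)$. Then $r^{N-1}|u'|^{p-2}u'\ge\int_0^rz^{N-1}f(v)\,dz$ a.e., and similarly for $v$. So $u$ and $v$ are nondecreasing, and $u'(t)^{p-1}\ge f(v(r))(t-r)/N$ for a.e.\ $t>r$. Integrating, and arguing likewise for $v$,
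\begin{equation}\label{lowr}
u(r+\rho)\ge c\rho^{p'}f(v(r))^{\frac1{p-1}},\qquad v(r+\rho)\ge c\rho^{q'}g(u(r))^{\frac1{q-1}} .
\end{equation}
Hence both functions tend to infinity, and $u\ge U_0$, $v\ge V_0$ at some radius.

Suppose that $u\ge U_k$ and $v\ge V_k$ at a radius $r$. By (\ref{lowr}) and (\ref{bal}), $u\ge2U_k$ and $v\ge2V_k$ at $r+C\tau_k$. So one of the inequalities $u\ge U_{k+1}$, $v\ge V_{k+1}$ holds there. By (\ref{lowr}) and (\ref{bal}) again, both hold at $r+C\tau_k+C\tau_{k+1}$. If $\Sigma(1)$ were finite, the solution would be unbounded in a ball, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thS}(ii)]
Let $s_0=s$ be so large that $U_0,V_0\ge1$. By Lemma \ref{exist} it suffices to show that $\Theta(s_0)\le C\Sigma(s_0)$. This follows from
\begin{equation}\label{block}
\int_{s_k}^{s_{k+1}}\tau(\sigma)\frac{d\sigma}\sigma\le C\tau_k ,
\end{equation}
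which we now prove. Since (H) is symmetric, we may assume $U_{k+1}=2U_k$.

If $g$ is doubling, then $s_{k+1}\le Cs_k$ by (\ref{UV}), and (\ref{block}) follows from (\ref{slow}).

Otherwise $f$ is reverse doubling. For $\sigma\in[s_k,s_{k+1}]$ put $\Lambda=f(V(\sigma))/f(V_k)$. Then $V(\sigma)/V_k\le C\Lambda^{1/\epsilon}$, so (\ref{UV}) gives
\[
\sigma/s_k\le C\Lambda^{1/(\epsilon q')+1/p}.
\]
By (\ref{bal}), $\tau(\sigma)\le2\tau_k\Lambda^{-1/p}\le C\tau_k(\sigma/s_k)^{-\epsilon_1}$ for some $\epsilon_1>0$. This gives (\ref{block}).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thM}]
Fix $s$, and write $U,V,\tau$ for the values at $s$. Consider (\ref{ie}) with the sign $-$, $u(0)=U/2$ and $v(0)=V$. If $u\le U$ and $v\le V$, the two integrals are at most $(r/\tau)^{p'}U$ and $(r/\tau)^{q'}V$. So Schauder's theorem gives a solution on $[0,c\tau]$ with $U/2\le u\le U$ and $V/2\le v\le V$, where $c=c(p,q)$. If $\tau(s)$ does not tend to $0$, we obtain solutions in a fixed ball with arbitrarily large values at the centre.
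\end{proof}

\subsection{About slowly growing nonlinearities}

The idea is to let $v$ be very large in thin tubes, on which $f(v)$ has a small potential.

\begin{proof}[Proof of Theorem \ref{thS}(iii)]
It is enough to treat $N=3$. Write $x=(t,y)\in\R\times\R^2$.

For $0<w\le\ell/4$, let $D_{\ell,w}$ be the union of the discs of radius $w$ centred on $\ell\mathbb Z^2$. Let $E_{\ell,w}$ be the $\ell\mathbb Z^2$-periodic function with
\[
\Delta E_{\ell,w}=\frac{\one_{D_{\ell,w}}}{\pi w^2}-\frac1{\ell^2},\qquad\min E_{\ell,w}=0 .
\]
Since the Green function of the torus has a logarithmic singularity, $E_{\ell,w}\le C\log(\ell/w)$.

Let $A$ be an absolute constant, specified below, and put $h_k=g(3A\cosh(k+1))$ for $k\ge0$. Take $w_k\in(0,1)$ and $\ell_k=w_k^{(2-\beta)/4}$. Write $D_k,E_k$ for the objects with parameters $(\ell_k,w_k)$, and $D_k^*,E_k^*$ for those with parameters $(\ell_k,2w_k)$. Since $\beta<2$, we can choose $w_k$ so small that $8w_k\le\ell_k$ and
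\begin{equation}\label{choice}
h_k\ell_k^2(1+\max E_k)\le1,\qquad 4\pi w_k^{2-\beta}(\ell_k^{-2}+\max E_k^*)\le2^{-k-1}.
\end{equation}

\smallskip
(i) \emph{The function $v$.} The $C^1$ function $\psi(y)=(4-|y|^2)_+^2$ satisfies $\Delta\psi=16|y|^2-32$ for $|y|<2$. Hence $\Delta\psi+9\psi\ge4\cdot\one_{\{|y|<1\}}$. Let $\psi_k$ be the $\ell_k\mathbb Z^2$-periodization of $\psi(y/w_k)$; it vanishes a.e.\ outside $D_k^*$, and wherever it is positive $y\in D_k^*$. Put $\sigma_k(t)=(|t|-k+1)_+$ and
\[
v_k=\sigma_k\,(1-h_k\ell_k^2E_k)+\sinh(3\sigma_k/w_k)\,\psi_k,\qquad v=\sum_{k\ge0}v_k .
\]
Each $v_k$ is nonnegative and locally Lipschitz, and the sum is locally finite. Since $\sigma_k$ is convex, (\ref{choice}) gives, in the sense of distributions,
\[
\Delta v_k\ge\sigma_k\big(h_k-w_k^{-2}\one_{D_k}\big)+4w_k^{-2}\sinh(3\sigma_k/w_k)\one_{D_k}\ge\sigma_kh_k .
\]
Taking for $k$ the integer part of $|t|$, we get $\Delta v\ge g(3A\cosh t)$.

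At a given point at most $|t|+2$ terms $v_k$ are nonzero, and $\sigma_k\le|t|+1$. Hence
\[
\log(1+v)\le C(1+|t|)\Big(1+\sup_kw_k^{-1}\one_{D_k^*}\Big)
\]
with an absolute constant $C$. Therefore
\[
f(v)\le A\cosh t\,\Big(1+\sum_kw_k^{-\beta}\one_{D_k^*}\Big).
\]
This fixes $A$, independently of $g$ and of the $w_k$.

\smallskip
(ii) \emph{The function $u$.} Set
\[
u=A\cosh t\,\Big(2+\sum_{k\ge0}4\pi w_k^{2-\beta}E_k^*(y)\Big).
\]
By (\ref{choice}) the series converges uniformly, $0<u\le3A\cosh t$, and
\[
\Delta u\ge A\cosh t\,\Big(2+\sum_kw_k^{-\beta}\one_{D_k^*}-\sum_k4\pi w_k^{2-\beta}\ell_k^{-2}\Big)\ge f(v).
\]
Being continuous and subharmonic, $u$ belongs to $W^{1,2}_{loc}$. Finally $\Delta v\ge g(3A\cosh t)\ge g(u)$.
\end{proof}

\begin{remark}\label{last}\rm
Take $p=q=2$, $f(t)=\log^\beta(1+t)$ and $g(t)=\exp(t^\alpha)-1$, with $\alpha,\beta>0$. For large $s$, the quantities $\log V$ and $U^\alpha$ are comparable to $\log s$, and $\tau^2$ is comparable to $U^{1-\alpha\beta}$. Thus
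\[
\text{(KO)}\iff\alpha(\beta-2)>1,\qquad\qquad\Sigma(1)<\infty\iff\alpha\beta>1 .
\]
So for every $\beta>2$, Theorem \ref{thA} applies with a suitable $g$. The exponent $2$ in Theorem \ref{thS}(iii) therefore cannot be increased.

Now let $\beta<2$ and $\alpha\beta>1$. There is no nonzero entire radial solution, but there are nonradial ones when $N\ge3$. When $N=1$ there is no nonzero entire solution at all. Indeed $u$ and $v$ would be convex, and after a reflection both would increase to infinity on a half-line, where the proof of Theorem \ref{thS}(i) applies. For such nonlinearities the Liouville property thus depends on the dimension.
\end{remark}

\end{document}
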